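# Free resolutions for deformed Weyl arrangements and the Abe–Faenzi–Vallès conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shi and Catalan arrangements are the free members of a two-parameter family of deformations of a Weyl arrangement. Abe, Faenzi and Vallès made a four-part conjecture about the logarithmic derivation modules of the whole family. We prove all four parts in type $A_\ell$, with explicit generators and all graded Betti numbers, including for the Linial arrangements. For every root system, we prove the shift and duality parts for all sufficiently large shifts. We also show that the part concerning projective dimension is false in type $F_4$.

## 1. Introduction

Let $\Phi\subset V^*$ be a reduced irreducible crystallographic root system of rank $\ell$, with Weyl group $W$ and Coxeter number $h$. We work over $\mathbb C$ and put $S_0=\mathbb C[V]$ and $S=S_0[z]$. For a finite set $\mathcal A$ of hyperplanes $H_{\alpha,i}=\{\alpha=i\}$, put
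$$D(\mathcal A)=\{\theta\in S\otimes V:\ \alpha(\theta)\in(\alpha-iz)S\text{ for all }H_{\alpha,i}\in\mathcal A\},\qquad \Omega(\mathcal A)=\operatorname{Hom}_S(D(\mathcal A),S).$$
These modules are graded by the degree of the coefficients. Thus $D(\mathcal A)$ is the derivation module of the cone over $\mathcal A$, with the Euler summand removed. Intervals $[a,b]$ always consist of integers. Define
$$\mathcal A_{k,m}=\{H_{\alpha,i}:\ \alpha\in\Phi^+,\ i\in[k-m,m]\}.$$
The cases $k=0$, $k=1$ and $k=m+1$ are the extended Catalan, Shi and Linial arrangements [PS].

### Previous results

For $k=0,1$ the module $D(\mathcal A_{k,m})$ is free. This is Yoshinaga's solution [Y2] of the Edelman–Reiner conjecture; see [Ath] for type $A$. Suyama and Terao [ST] constructed a basis for $k=m=1$ in type $A$ from Bernoulli polynomials. Suyama and Yoshinaga [SY] treated $k=0,1$ and all $m$ in type $A$ by discrete integration. Suyama [Su] recently gave bases in these free cases for all types.

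Much less is known for $k\ge2$. The characteristic polynomials have a shift symmetry in $m$ and satisfy a functional equation. Yoshinaga [Y3] asked whether these symmetries come from isomorphisms of modules. Abe, Faenzi and Vallès showed that they do not, and proposed the following replacement.

**Conjecture** [AFV, Conjecture 1]. *Let $m\ge k\ge1$.*

1. *$D(\mathcal A_{k,m})$ and $D(\mathcal A_{k,m+1})(h)$ have the same graded Betti numbers.*
2. *$D(\mathcal A_{k,m})$ and $\Omega(\mathcal A_{k,m})(-(2m+1-k)h)$ have the same graded Betti numbers.*
3. *$\operatorname{pd}D(\mathcal A_{k,m})=\min(k,\ell)-1$.*
4. *In type $A_\ell$, the minimal free resolution of $D(\mathcal A_{k,m})$ is linear.*

They proved it for $A_2$. Abe and Faenzi [AF] computed the resolution for $B_2$, and for $A_3$ with $k=2$. They also proved (3) for $k=2$ in simply laced types. To my knowledge these are the strongest previous results.

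### New results

**Theorem A.** *Let $\Phi=A_\ell$, $m\ge1$ and $1\le k\le m+1$. Put $d=mh+1-k$ and $p=\min(k,\ell)-1$. Both $D(\mathcal A_{k,m})$ and $\Omega(\mathcal A_{k,m})(-(2m+1-k)h)$ have a minimal free resolution of the form*
$$0\to S(-d-p)^{\beta_p}\to\cdots\to S(-d-1)^{\beta_1}\to S(-d)^{\beta_0},\qquad \beta_i=\binom{k-1}{i}\binom{k+\ell-1-i}{k}.$$
*They are generated by the explicit elements $I_v(1)$, $|v|=k$, of §2.1. In particular, the whole conjecture holds in type $A$.*

The next theorem allows a different interval for each root. For a function $\nu:\Phi\to\mathbb Z$, put
$$\mathcal A_m(\nu)=\{H_{\alpha,i}:\ \alpha\in\Phi^+,\ -m-\nu(-\alpha)\le i\le m+\nu(\alpha)\},\qquad \nu^*(\alpha)=-1-\nu(-\alpha).$$
Let $D^p(\mathcal A)=(\bigwedge^pD(\mathcal A))^{**}$ be the module of logarithmic $p$-vector fields.

**Theorem B.** *For every $\Phi$ and $\nu$ there is an $m_0$ such that, for all $m\ge m_0$ and all $p$, the modules*
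$$D^p(\mathcal A_m(\nu))^*(-pmh)\qquad\text{and}\qquad D^p(\mathcal A_m(\nu^*))(pmh)$$
*have the same graded Betti numbers, and the graded Betti numbers of $D^p(\mathcal A_m(\nu))(pmh)$ are independent of $m$.*

Take $\nu=0$ on $\Phi^+$ and $\nu=-k$ on $-\Phi^+$. Then $\mathcal A_m(\nu)=\mathcal A_{k,m}$ and $\mathcal A_m(\nu^*)=\mathcal A_{k,m+k-1}$. Hence, for every $\Phi$ and $k$, parts (1) and (2) hold for all but finitely many $m$.

**Theorem C.** *For $\Phi=F_4$ and every $m\ge2$, we have $\operatorname{pd}D(\mathcal A_{2,m})\ge2$. Thus part (3) is false, as is its special case [AF, Conjecture 1.2].*

Outside type $A$, we do not determine whether (1) and (2) can fail for small $m$. We also do not decide (3) in the remaining types.

We use two standard facts throughout. A reflexive module is the intersection of its localizations at primes of height one. By Saito's criterion [OT], $\ell$ independent homogeneous elements of $D(\mathcal A)$ form a basis exactly when their degrees sum to $|\mathcal A|$. In that case their determinant is a constant multiple of $\prod_{\mathcal A}(\alpha-iz)$.

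## 2. Proof of Theorem A

We construct a submodule $N$ of the logarithmic module, compute $N/zN$, and then show that $N$ is the whole module.

### 2.1. The generators

Let $n=\ell+1=h$ and $V=\{x\in\mathbb C^n:\sum x_s=0\}$, with positive roots $x_r-x_s$ for $r<s$. Let $\varepsilon_s$ be the unit vectors and $\mathbf 1=\sum\varepsilon_s$. Put
$$y_s=t-x_s,\qquad R=S[t],\qquad R_0=S_0[t]=\mathbb C[y_1,\dots,y_n].$$
Write $\mathcal A=\mathcal A_{k,m}$ and $e=m+1-k\ge0$. We treat two cases together.

* **Case $D$.** Put $\mu=m$ and $E=D(\mathcal A)\subset S^n/S\mathbf 1$.
* **Case $\Omega$.** Put $\mu=-e$. Let $E$ consist of the $\rho\in\operatorname{Frac}(S)^n$ whose only poles are simple poles along the hyperplanes $x_r-x_s=iz$ of $\mathcal A$, with polar part proportional to $\varepsilon_r-\varepsilon_s$. Then $E=\Omega(\mathcal A)\oplus S\mathbf 1$, where a vector with sum zero represents $\sum\rho_s\,dx_s$.

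In both cases put $\delta=n\mu+1-k$. In Case $D$ we have $\delta=d>0$. In Case $\Omega$ we have $\delta=d-(2m+1-k)h<0$.

For integers $a\le b$, set $[y]_a^b=\prod_{a\le i<b}(y-iz)$ and $[y]_b^a=1/[y]_a^b$. An integer sequence $v=(v_0\le\dots\le v_n)$ has *steps* $j_s=v_s-v_{s-1}$ and *size* $|v|=v_n-v_0$. Define
$$F_v=\prod_{s=1}^n[y_s]_{v_s}^{\mu+v_{s-1}}.$$
At $z=0$ this becomes $y^{\mu-j}:=\prod y_s^{\mu-j_s}$. In Case $D$, call $v$ and $j$ *admissible* if all $j_s\le m$, so that $F_v$ is a polynomial. In Case $\Omega$, every $v$ is admissible.

The operator $\Delta P=(P(t+z)-P(t))/z$ maps $R$ onto $R$ with kernel $S$. Preimages are given by Bernoulli polynomials. For admissible $v$ and $g\in R$, define
$$I_v(g)=\begin{cases}\big(P(x_s+v_sz)\big)_{s=1}^n,\quad\text{where }\Delta P=gF_v,&\text{in Case }D,\\[1mm] \Big(\sum_{i\in\mathbb Z}\operatorname{res}_{t=x_s+iz}\,gF_v\Big)_{s=1}^n&\text{in Case }\Omega.\end{cases}$$
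In Case $D$, the value $P(x_s+iz)$ is the same for all $i$ in the nonempty *base interval* $[v_s,m+v_{s-1}]$. These fields extend the discrete integrals of [SY]. For $k=m=1$, consecutive differences of the $I_v(1)$ are, up to sign, the derivations of [ST].

Adding a constant to all entries of $v$ translates $t$, so
$$I_{v-1}(g(t+z))=I_v(g(t)).\tag{1}$$

**Lemma 1.** *We have $I_v(g)\in E$ whenever $|v|\le k$.*

*Proof.* In Case $D$, take $r<s$. The $r$th and $s$th components agree on $x_r-x_s=cz$ whenever $c$ is a point of the $s$th base interval minus a point of the $r$th. These differences fill the interval
$$[\,v_s-v_{r-1}-m,\ m+v_{s-1}-v_r\,]\supset[k-m,m].\tag{2}$$

In Case $\Omega$, the poles of $F_v$ form the strings $x_s+iz$ with $i\in[v_{s-1}-e,v_s-1]$. The strings for $r<s$ can meet only on $x_r-x_s=cz$ with $c\in[1-e,k-1+e]=[k-m,m]$. Each residue has at most a simple pole there.

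For $f,q\in S[t]$ and $a_i\in S$ with $q(a_i)\neq0$, the sum of the residues of $f/(q\prod(t-a_i))$ at the $a_i$ is a divided difference of $f/q$. It therefore lies in $S[1/\prod q(a_i)]$. Applied to one string, this shows that there is no pole along $z=0$. Applied to two strings, it shows that $\rho_r+\rho_s$ has no pole along $x_r-x_s=cz$. ∎

Let $N=N_k\subset E$ be the sum of the graded $S$-modules $I_v(R)$ over all admissible $v$ of size $k$.

### 2.2. The computation at $z=0$

Let $\mathcal J_k$ be the span of the Laurent monomials $y^u$ with $\sum_s\max(\mu-u_s,0)\le k$. Define
$$(J,J')=\begin{cases}(\mathcal J_k\cap R_0,\ \ \mathcal J_{k-1}\cap y_1\cdots y_nR_0)&\text{in Case }D,\\ (\mathcal J_k,\ \ \mathcal J_{k-1})&\text{in Case }\Omega.\end{cases}$$
The $R_0$-module $J$ is generated by the $y^{\mu-j}$ with $j$ admissible and $|j|=k$. These have degree $\delta-1$.

The module $J'$ is generated in degree $\delta$ by the $y^{\mu-j}$ with $|j|=k-1$, subject in Case $D$ to all $j_s\le m-1$. The only exception is Case $D$ with $(k,m)=(2,1)$, where $J'$ is generated by $y_1\cdots y_n$, of degree $\delta+1$.

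For $F\in J$, put $I(F)=(P(x_s))_s$ modulo $\mathbf 1$, where $\partial_tP=F$, in Case $D$. Put $I(F)=(\operatorname{res}_{t=x_s}F)_s$ in Case $\Omega$. Let $M=I(J)$. For $g\in R_0$ we have
$$I_v(g)|_{z=0}=I(g\,y^{\mu-j}).\tag{3}$$
Indeed, $\Delta$ reduces to $\partial_t$, and divided differences specialize to residues. So setting $z=0$ maps $N$ onto $M$.

**Lemma 2.** *The kernel of $I:J\to M$ is $\partial_tJ'$. The kernel of $\partial_t$ on $J'$ is $0$ in Case $D$ and $S_0$ in Case $\Omega$.*

*Proof.* For a nonempty set $B$ of indices, let $\operatorname{ord}_BF$ be the least total degree of a monomial of $F$ in the variables $y_s$, $s\in B$. Then $F\in\mathcal J_k$ if and only if $\operatorname{ord}_BF\ge\mu|B|-k$ for all $B$. Since $\partial_t=\sum\partial/\partial y_s$, we get $\partial_tJ'\subset J$. Clearly $I(\partial_tJ')=0$, and the second assertion is also clear.

Suppose $I(F)=0$. In Case $D$, $F$ has a primitive $P\in y_1\cdots y_nR_0$. In Case $\Omega$, it has a rational primitive $P$ with poles only at the $x_s$, which we normalize to have zero constant term at $t=\infty$. The expansion of $P$ at infinity then has coefficients in $S_0$, as that of $F$ does. Hence $P$ is a Laurent polynomial in $y$.

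Suppose that $\operatorname{ord}_BP<\mu|B|-k+1$, and let $P_B$ be the part of $P$ of lowest order. In Case $D$, $P_B$ vanishes along $y_s=0$ for each $s\in B$. In Case $\Omega$ its order is negative, so it has a pole along $y_s=0$ for some $s\in B$.

In either case $P_B$ is not invariant under simultaneous translation of the $y_s$, $s\in B$. Thus $\sum_{s\in B}\partial P_B/\partial y_s\neq0$, and $\operatorname{ord}_BF=\operatorname{ord}_BP-1<\mu|B|-k$. This contradicts $F\in J$. So $P\in J'$. ∎

**Lemma 3.** *The relations among the generators of $J$ are generated by*
$$y_r\,y^{\mu-j-\varepsilon_r}=y_s\,y^{\mu-j-\varepsilon_s},\tag{4}$$
*where $j\ge0$, $|j|=k-1$, and $j+\varepsilon_r$ and $j+\varepsilon_s$ are admissible. Moreover, $\operatorname{Tor}^{S_0}_i(M,\mathbb C)$ is concentrated in degree $\delta+i$, except for exactly one additional generator of degree $0$ in Case $\Omega$.*

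*Proof.* We use linear quotients, as in [HT]. Order the generators $y^{\mu-j}$ of $J$ by the lexicographic order on $j$. Suppose $j'<j$, with first difference at $s$. Choose $r>s$ with $j'_r>j_r$. Then $j''=j-\varepsilon_s+\varepsilon_r$ indexes an earlier generator, and $y_sy^{\mu-j}=y_ry^{\mu-j''}$. Also, any monomial that multiplies $y^{\mu-j}$ into $R_0y^{\mu-j'}$ is divisible by $y_s$.

Thus the successive colon ideals are generated by variables, and the relations (4) suffice. The resulting filtration of $J$ has first quotient $R_0$, which is free over $S_0$. All its other quotients have the form
$$R_0/(y_s:s\in B)=S_0/(x_r-x_s:r,s\in B),\qquad B\neq\emptyset,$$
and have linear Koszul resolutions over $S_0$. The same argument applies to $J'$.

Write $T_i=\operatorname{Tor}_i^{S_0}(-,\mathbb C)$. We obtain the following two statements, which also hold when $J'$ is the exceptional principal ideal.

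* For $i\ge1$, the spaces $T_i(J(-1))$ and $T_i(J')$ are concentrated in degree $\delta+i$.
* In each degree $a>\delta$, setting $x=0$ identifies $T_0(J')$ with $\mathbb Ct^a$ and $T_0(J(-1))$ with $\mathbb Ct^{a-1}$.

Let $J''=J'/\ker\partial_t$. In Case $\Omega$, passing from $J'$ to $J''$ only removes $\mathbb Ct^0$ from $T_0$. Lemma 2 gives the exact sequence
$$0\to J''\xrightarrow{\ \partial_t\ }J(-1)\to M\to0.\tag{5}$$
In degree $a>\delta$, the induced map on $T_0$ is $t^a\mapsto at^{a-1}$. It is bijective, except when $a=0$ in Case $\Omega$, where it is the map $0\to\mathbb C$.

The long exact sequence now shows that $T_i(M)$ vanishes above degree $\delta+i$, with the stated exception. It vanishes below degree $\delta+i$ because $M$ vanishes below degree $\delta$. ∎

We next compute the Hilbert series $H$. For a single variable $y_s$,
$$\sum_{u\in\mathbb Z}q^uw^{\max(\mu-u,0)}=\frac{q^\mu(1-w)}{(1-q)(1-w/q)}.$$
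Dividing the $n$th power of this by $1-w$ gives $\sum_kH(\mathcal J_k)w^k$. Consequently
$$qH(\mathcal J_k)-H(\mathcal J_{k-1})=\frac{q^\delta}{(1-q)^{\ell+1}}\,[w^k]\left(\frac{1-qw}{1-w}\right)^{\ell}=\frac{q^\delta\sum_i\beta_i(-q)^i}{(1-q)^\ell}.\tag{6}$$
The last equality is the identity $\binom{\ell}{i}\binom{\ell+k-i-1}{k-i}=\beta_i+\beta_{i-1}$ for $0\le i\le k$, with $\beta_{-1}=0$.

The pair $(J,J')$ differs from $(\mathcal J_k,\mathcal J_{k-1})$ only in Case $D$ with $k=m+1$. There $J$ omits the monomials with one exponent $-1$ and all others at least $m$. Likewise $J'$ omits those with one exponent $0$ and all others at least $m$. These omissions cancel in (6).

By (5), $H(M)$ therefore equals (6) in Case $D$, and equals (6) plus $H(S_0)$ in Case $\Omega$.

### 2.3. Lifting the relations

**Lemma 4.** *Setting $z=0$ gives an isomorphism $N/zN\cong M$. Moreover, $I_w(R)\subset N$ whenever $|w|=k-1$.*

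*Proof.* For $v$ admissible of size $k$ with steps $j$, and $g\in R_0$, let $\langle j,g\rangle$ be the class of $I_v(g)$ in $N/zN$. By (1), it does not depend on $v_0$. We show that $gy^{\mu-j}\mapsto\langle j,g\rangle$ defines a map $J\to N/zN$ that kills $\partial_tJ'$. This map is surjective, and its composite with $N/zN\to M$ is $I$ by (3). Lemma 2 then gives the isomorphism.

Let $w$ have size $k-1$ and steps $j$. It is admissible because $k-1\le m$. Put
$$w^{(s)}=(w_0-1,\dots,w_{s-1}-1,w_s,\dots,w_n)\qquad(0\le s\le n+1).$$
Then $w^{(0)}=w$ and $w^{(n+1)}=w-1$. For $1\le s\le n$, the sequence $w^{(s)}$ has steps $j+\varepsilon_s$. At most one $w^{(s)}$ is inadmissible, since inadmissibility forces $j=m\varepsilon_s$.

For $1\le s\le n$ put
$$\lambda_s=y_s-(w_s-1)z,\qquad \lambda'_s=y_s-(\mu+w_{s-1}-1)z,$$
and put $\lambda_0=\lambda'_{n+1}=1$. By the definition of $F_v$,
$$\lambda_sF_{w^{(s)}}=\lambda'_{s+1}F_{w^{(s+1)}}\qquad(0\le s\le n).\tag{7}$$
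If both sequences are admissible, it follows that
$$I_{w^{(s)}}(\lambda_sg)=I_{w^{(s+1)}}(\lambda'_{s+1}g).\tag{8}$$
In Case $D$ this uses that corresponding base intervals are nonempty and nested.

At least one of the cases $s=0$ and $s=n$ of (8) applies. Together with (1), it gives $I_w(R)\subset N$.

Modulo $zN$, the identities (8) link consecutive terms of
$$I_w(g),\quad I_{w^{(1)}}(y_1g),\quad\dots,\quad I_{w^{(n)}}(y_ng),\quad I_{w-1}(g),$$
and (1) links the two ends. This cycle remains connected if one inadmissible term is removed. So all admissible terms have the same class. The relations (4) are therefore respected, and $J\to N/zN$ is well defined.

Now suppose $y^{\mu-j}\in J'$. Then all $w^{(s)}$ are admissible. Since $\lambda_s-\lambda'_s=(\mu-j_s)z$, telescoping (7) gives
$$\Delta(gF_w)=(\Delta g)F_{w-1}+g\sum_{s=1}^n(\mu-j_s)F_{w^{(s)}}.$$
We claim that
$$I_{w-1}(\Delta g)+\sum_s(\mu-j_s)I_{w^{(s)}}(g)=0.$$
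In Case $\Omega$, the residues of a difference sum to zero along each string. In Case $D$, the integer $w_r$ lies in the $r$th base interval of every $w^{(s)}$, and the primitive $gF_w$ vanishes at $t=x_r+w_rz$. This proves the claim, so our map kills $\partial_t(gy^{\mu-j})$.

It remains to treat Case $D$ with $(k,m)=(2,1)$. Apply the same identity to $w=(0,\dots,0)$, for which $F_w=y_1\cdots y_n$. The $w^{(s)}$ with $1\le s\le n$ now have size $k-1$. We have shown that our map sends $gy^{\mu-\varepsilon_s}$ to the class of $I_{w^{(s)}}(g)$. Also $I_{w-1}(\Delta g)=I_{w^{(n)}}(\lambda_n\Delta g)$ by (8). Hence the map kills $\partial_t(gy_1\cdots y_n)$, as required. ∎

Lemma 4 implies $N\cap zE=zN$. Since both modules are graded, to prove $N=E$ it suffices to prove equality after setting $z=1$. We set $z=1$ in the next two subsections, except in the base case of the induction.

### 2.4. Generation in Case $D$

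Fix $m$ and use induction on $k$. For $k=1$, Lemmas 3 and 4 and formula (6) show that the graded module $N$ is free on $\ell$ elements of degree $mn$. Since $\ell mn=|\mathcal A|$, Saito's criterion gives $N=E$.

Let $k\ge2$. The arrangement $\mathcal A_{k-1,m}$ is obtained from $\mathcal A$ by adding the hyperplanes
$$H_{rs}=\{x_r-x_s=k-1-m\},\qquad r<s.$$
By induction and Lemma 4, $D(\mathcal A_{k-1,m})=N_{k-1}\subset N$. So it suffices to make a given $\theta\in E$ tangent to all $H_{rs}$ by subtracting elements of $N$. We treat the pairs in order of increasing $s-r$.

At the pair $(r,s)$, use the sequences $v$ with
$$v_0=\dots=v_{r-1}=0,\qquad 1\le v_r\le\dots\le v_{s-1}\le k-1,\qquad v_s=\dots=v_n=k.\tag{9}$$
They are admissible. By (2), $I_v(1)$ is tangent to $H_{r's'}$ unless $r'\le r$ and $s\le s'$. Subtracting its multiples therefore preserves all tangencies obtained earlier.

On $H_{rs}$, the $s$th component of $I_v(1)$ minus its $r$th component is
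$$P(x_s+k)-P(x_r+m)=F_v(x_r+m).$$
Put $t=x_r+m$. Then $y_r=m$, $y_s=k-1$, and the other $y_p$ are affine coordinates on $H_{rs}$. The $r$th and $s$th factors of $F_v$ become nonzero constants.

Let $\mathfrak a\subset\mathbb C[H_{rs}]$ be the ideal generated by these $F_v$. At every point it is locally generated by squarefree monomials in local coordinates, so it is radical. It therefore suffices to prove that $\theta_r=\theta_s$ at every zero of $\mathfrak a$.

Fix such a zero. For $p<p'$, we know that $\theta_p=\theta_{p'}$ at this point in either of two situations:

* $y_{p'}-y_p\in[k-m,m]$. This interval contains both $[1,m]$ and $[k-m,k-1]$.
* $y_{p'}-y_p=k-1-m$ and $p'-p<s-r$.

Suppose that $y_p\in[0,m-1]$ for some $p<r$, or that $y_p\in[k,k+m-1]$ for some $p>s$. Then the first situation gives $\theta_r=\theta_p=\theta_s$.

Otherwise, the factors of $F_v$ with $p<r$ or $p>s$ are nonzero. Put $v_r=1$, and for $r<p<s$ define successively
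$$v_p=\begin{cases}y_p+1&\text{if }y_p\in[v_{p-1},v_{p-1}+m-1],\\ v_{p-1}&\text{otherwise.}\end{cases}$$
This makes all the middle factors nonzero. Since we are at a zero of $\mathfrak a$, the sequence must violate (9), so it reaches a value at least $k$.

Let $p_1<\dots<p_a$ be the indices where the sequence increases, up to the first at which it is at least $k$. Then
$$y_{p_1}\in[1,m],\qquad y_{p_{i+1}}-y_{p_i}\in[1,m],\qquad y_{p_a}\in[k-1,k+m-2].$$
Both $y_s-y_{p_1}$ and $y_{p_a}-y_r$ lie in $[k-1-m,k-2]$, and both pairs of indices are closer together than $r$ and $s$. Hence
$$\theta_s=\theta_{p_1}=\dots=\theta_{p_a}=\theta_r.$$
This proves $N=E$ in Case $D$.

### 2.5. Generation in Case $\Omega$

We work locally at a point $x^0\in V$, with coordinates $\xi=x-x^0$. The hyperplanes of $\mathcal A$ through $x^0$ are $\xi_r=\xi_s$, where $rs$ runs over the edges of a graph $G$. For a nonempty clique $C$ of $G$, define $\omega_C$ by
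$$(\omega_C)_s=\prod_{p\in C\setminus\{s\}}(\xi_s-\xi_p)^{-1}\quad(s\in C),\qquad(\omega_C)_s=0\quad(s\notin C).$$

*The $\omega_C$ generate the module of logarithmic forms of $G$.* We prove this by taking residues (compare [AM]), using induction on the number of edges. If there are no edges, the singletons suffice.

Let $rs$ be an edge, let $\rho$ be a logarithmic form, and put
$$f=\big((\xi_r-\xi_s)\rho_r\big)\big|_{\xi_r=\xi_s}=-\big((\xi_r-\xi_s)\rho_s\big)\big|_{\xi_r=\xi_s}.$$
The functions $\eta_p=\xi_r-\xi_p$, for $p\neq r,s$, are coordinates on this hyperplane. Comparing the two expressions gives $f=g/\prod_{p\in U}\eta_p$, where $g$ is regular and $U$ is the set of common neighbours of $r$ and $s$.

Suppose $p,p'\in U$ are not adjacent. The graph induced on $\{r,s,p,p'\}$ is $K_4$ minus an edge, whose arrangement is free with nonzero exponents $1,2,2$. Hence $\rho$ has order at least $-2$ along the corresponding flat. So $f$ has order at least $-1$ there, and $g\in(\eta_p,\eta_{p'})$.

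The intersection of these ideals is generated by the monomials $\prod_{p\in U\setminus C'}\eta_p$, where $C'\subset U$ is a possibly empty clique. We can therefore remove the pole along $\xi_r=\xi_s$ by subtracting multiples of the $\omega_{C'\cup\{r,s\}}$. This completes the induction.

*Each $\omega_C$ lies in $N$.* Choose $t^0$ so that $c_p=t^0-x_p^0$ is an integer for all $p\in C$. For $p'<p$ in $C$ we have $c_p-c_{p'}\in[1-e,k-1+e]$. Put $v_0=e+\min_Cc_p$ and $v_n=v_0+k$. For $0<p<n$ put
$$v_p=\max\big(\{v_0\}\cup\{c_{p'}+1:\ p'\in C,\ p'\le p\}\big).$$
The bounds on $c_p-c_{p'}$ show that $v$ is weakly increasing and that $v_{p-1}-e\le c_p<v_p$ for $p\in C$. Therefore $\prod_{p\in C}(y_p-c_p)^{-1}=gF_v$ for a polynomial $g$, and $I_v(g)=\omega_C$. Thus $N=E$ in Case $\Omega$ too.

### 2.6. Conclusion

In both cases $E/zE\cong M$. Since $z$ is a nonzerodivisor on $E$, the graded Betti numbers of $E$ over $S$ equal those of $M$ over $S_0$. In Case $\Omega$, the extra generator in Lemma 3 accounts for the summand $S\mathbf 1$.

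Hence $D(\mathcal A)$ and $\Omega(\mathcal A)$ have linear resolutions starting in their respective degrees $\delta$, and (6) gives the ranks $\beta_i$. Finally, the degree $\delta$ part of $N$ is spanned by the $I_v(1)$. This proves Theorem A. ∎

## 3. Proof of Theorem B

We place the modules $D^p(\mathcal A_m(\nu))(pmh)$ in an algebraic family in which $m$ becomes a complex parameter. Duality will change the sign of that parameter.

### 3.1. Changing the alcove

Identify $V$ with $V^*$ by a $W$-invariant inner product. For $m\ge1$ let
$$D(\Phi,2m)=\{\theta\in S_0\otimes V:\ \alpha^{2m}\mid\alpha(\theta)\text{ for all }\alpha\in\Phi\}.$$
We use the following known results.

* $D(\mathcal A_{1,m})$ is free with all generators in degree $mh$ [Y2]. Setting $z=0$ takes a basis to a basis of $D(\Phi,2m)$ [Z].
* The degree $mh$ part of $D(\Phi,2m)$ is isomorphic to $V$ as a $W$-module [T, Y1]; see also [Su, §5.1].

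We can therefore fix a matrix $G_0\in S_0\otimes\operatorname{End}V$, homogeneous of degree $mh$, whose columns form a basis of $D(\Phi,2m)$ and which satisfies $G_0(wx)=wG_0(x)w^{-1}$ for $w\in W$.

For an alcove $C$, put $\nu_C(\alpha)=\lfloor\alpha(y)\rfloor$, where $y\in C$. The arrangements $\mathcal A_m(\nu_C)$ are the images of $\mathcal A_{1,m}$ under the affine Weyl group. So there is a unique homogeneous matrix $G_C\equiv G_0\pmod z$ whose columns form a basis of $D(\mathcal A_m(\nu_C))$. By uniqueness, the family $(G_C)$ is equivariant under the affine Weyl group.

The transition matrices turn out to be Yang's rational $R$-matrices. Related reflection formulas for Shi bases appear in [AT, Su].

**Lemma 5.** *Let $C$ and $C'$ be adjacent along the wall $\alpha=i$, with $\alpha<i$ on $C$. Put $a=\alpha-iz$. Then*
$$G_C^{-1}G_{C'}=Y_a(m),\qquad\text{where}\quad Y_a(c)=\frac{a+cz\,s_\alpha}{a+cz}.$$

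*Proof.* Put $T=G_C^{-1}G_{C'}$. Passing from $C$ to $C'$ replaces the hyperplane $a+mz=0$ by $a-mz=0$. Thus $(a+mz)T$ and $(a-mz)T^{-1}$ are matrices of linear forms. Since $T\equiv1\pmod z$, there are constant matrices $X,X'$ with
$$T=1+\frac{zX}{a+mz},\qquad T^{-1}=1+\frac{zX'}{a-mz}.$$
Multiplying these gives $X'=-X$ and $X^2=-2mX$. So $X=-2m\pi$ for an idempotent $\pi$. Saito's criterion gives $\det T=(a-mz)/(a+mz)$, so $\pi$ has rank one.

Reflection in the wall exchanges $C$ and $C'$ and sends $a$ to $-a$. Equivariance then gives $s_\alpha Xs_\alpha=X$. Hence either $\pi=(1-s_\alpha)/2$, which is the assertion, or $\pi\alpha^\vee=0$.

Suppose $\pi\alpha^\vee=0$. Then $G_C\alpha^\vee=G_{C'}\alpha^\vee$ is tangent to $2m+1$ parallel hyperplanes, so $\alpha^{2m+1}$ divides $\alpha(G_0\alpha^\vee)$. For $v\in\ker\alpha$, the polynomial $\alpha(G_0v)$ is odd under $s_\alpha$ and divisible by $\alpha^{2m}$, hence divisible by $\alpha^{2m+1}$. Thus $\alpha^{2m+1}$ divides $\alpha(\theta)$ for every $\theta\in D(\Phi,2m)$. This fails for $\theta=\big(\prod_{\beta>0}\beta^{2m}\big)\alpha^\vee$. ∎

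### 3.2. The family

Let $C_0$ be the fundamental alcove and put $\nu_0=\nu_{C_0}$. For each $\alpha\in\Phi$, choose an alcove $C_\alpha$ with $\nu_{C_\alpha}(\alpha)=\nu(\alpha)$, and a gallery from $C_0$ to $C_\alpha$. Let $T_\alpha(c)$ be the ordered product of the matrices $Y_a(c)$ along this gallery. By Lemma 5, $G_{C_\alpha}=G_{C_0}T_\alpha(m)$. Put
$$\Sigma=\{(\alpha,i):\ \min(\nu(\alpha),\nu_0(\alpha))<i\le\max(\nu(\alpha),\nu_0(\alpha))\},\qquad \lambda_{\alpha,i}(c)=\alpha-(c+i)z.$$

For $c\in\mathbb C$ outside a finite set, these linear forms are pairwise nonproportional. Define $L^p_c(\nu)$ to be the graded module of all $f\in\operatorname{Frac}(S)\otimes\bigwedge^pV$ satisfying two conditions:

* $(\bigwedge^pT_\alpha(c))^{-1}f$ is regular along $\lambda_{\alpha,i}(c)=0$ for each $(\alpha,i)\in\Sigma$.
* $f$ is regular along every other prime divisor.

**Step 1: large integer parameters.** For large $m$, the arrangements $\mathcal A_m(\nu)$ and $\mathcal A_m(\nu_0)$ differ exactly in the hyperplanes $\lambda_{\alpha,i}(m)=0$ with $(\alpha,i)\in\Sigma$. Such a hyperplane belongs to $\mathcal A_m(\nu)$ if and only if it belongs to $\mathcal A_m(\nu_{C_\alpha})$.

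The localization of $D(\mathcal A)$ at a prime of height one depends only on whether that prime defines a hyperplane of $\mathcal A$. By reflexivity, $\bigwedge^pG_{C_0}$ therefore gives
$$L^p_m(\nu)\cong D^p(\mathcal A_m(\nu))(pmh)\qquad(m\gg0).\tag{10}$$

**Step 2: the graded Betti numbers of $L_c^p(\nu)$ are constant outside a finite set of $c$.** Let $Q=\prod_\Sigma\lambda_{\alpha,i}(c)$, and let $b$ exceed $p$ times the length of each chosen gallery. Then $Q^bf$ is polynomial for all $f\in L^p_c(\nu)$.

Write $(\bigwedge^pT_\alpha(c))^{-1}=B_\alpha/q_\alpha$, where $B_\alpha$ is a homogeneous matrix over $S[c]$ and $q_\alpha$ is a product of forms $a-cz$. Here $\deg c=0$. Outside a finite set of $c$, the order $b_{\alpha,i}$ of $q_\alpha Q^b$ along $\lambda_{\alpha,i}(c)$ is constant. Multiplication by $Q^b$ then identifies $L^p_c(\nu)$, up to a fixed degree shift, with the kernel of the specialization at $c$ of
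$$\varphi:\ S[c]\otimes\textstyle\bigwedge^pV\longrightarrow\displaystyle\bigoplus_{(\alpha,i)\in\Sigma}\big(S[c]/\lambda_{\alpha,i}^{\,b_{\alpha,i}}\big)\otimes\textstyle\bigwedge^pV,\qquad g\mapsto(B_\alpha g).$$
After shifting the target summands, this is a graded map.

By generic flatness, the target and cokernel of $\varphi$ are flat over $\mathbb C[c]$ away from finitely many points. Away from those points, $\ker\varphi$ commutes with specialization. The module $\ker\varphi$ is torsion-free over $\mathbb C[c]$, hence flat, so a finite graded free resolution of it over $S[c]$ specializes to a resolution of each fibre.

Reduce this resolution modulo the variables of $S$. The result is a finite complex of finite free graded $\mathbb C[c]$-modules whose fibres compute the Betti numbers. The ranks of its matrices are constant outside a finite set, which proves Step 2.

**Step 3: duality.** Each $Y_a(c)$ is symmetric and satisfies $Y_a(c)^{-1}=Y_a(-c)$. So the inverse transpose of $T_\alpha(c)$ is $T_\alpha(-c)$.

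Since $\nu_C^*=\nu_C$ for every alcove, we may use $C_\alpha$ and its gallery for the root $-\alpha$ when constructing the family for $\nu^*$. The index set for $\nu^*$ is $\{(-\alpha,-i):(\alpha,i)\in\Sigma\}$, and $\lambda_{-\alpha,-i}(-c)=-\lambda_{\alpha,i}(c)$. Dualizing at every prime of height one gives
$$L_c^p(\nu)^*\cong L_{-c}^p(\nu^*).\tag{11}$$

Step 2 and (10) prove the independence of $m$ in Theorem B. For large $m$, Step 2 also shows that $L^p_{-m}(\nu^*)$ and $L^p_m(\nu^*)$ have the same graded Betti numbers. With (10) and (11), this proves the duality statement. ∎

## 4. Proof of Theorem C

Let $\Phi=F_4$ and $m\ge2$. Write $D=D(\mathcal A_{2,m})$, and put $\overline D=D/zD\subset S_0\otimes V$. We construct a module $L$ of projective dimension two that agrees with $\overline D$ in codimension two. We then show that $\operatorname{pd}D\le1$ would force $\overline D=L$.

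For $\tau\subset\Phi^+$, let $D_\tau$ consist of the $\theta\in S_0\otimes V$ such that $\alpha(\theta)$ is divisible by $\alpha^{2m-1}$ for $\alpha\in\tau$, and by $\alpha^{2m}$ for all other positive roots. Let $\Omega_\tau$ be the $S_0$-module of logarithmic 1-forms of the central arrangement $\{\ker\alpha:\alpha\in\tau\}$. For any irreducible root system, the matrix $G_0$ gives isomorphisms
$$\Omega_\tau(-mh)\cong D_\tau\qquad\text{for all }\tau.\tag{12}$$
This is due to Abe and Yoshinaga [AY]. To see it directly, note that equivariance makes $G_0\alpha^\vee$ divisible by $\alpha$. At the prime $(\alpha)$, lowering the multiplicity from $2m$ to $2m-1$ therefore adjoins exactly $G_0\alpha^\vee/\alpha$, and reflexivity gives (12).

Call $\{u,w,v\}\subset\Phi^+$ a *triple* if $u$ and $v$ are distinct long roots and $u+v=2w$. Every triple spans a subsystem of type $B_2$, and every such subsystem contains exactly one triple. Define
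$$L=\sum_\tau D_\tau,$$
where $\tau$ runs over all singletons and triples. By (12), $L(mh)$ is isomorphic to the module $L'$ generated by the forms $d\gamma/\gamma$ for $\gamma\in\Phi^+$, together with the forms
$$\omega_\tau=\frac{u\,dv-v\,du}{uv(u+v)}\qquad\text{for the triples }\tau=\{u,w,v\}.$$

**Lemma 6.** *We have $\overline D_{\mathfrak p}=L_{\mathfrak p}$ for every prime $\mathfrak p\subset S_0$ of height at most two.*

*Proof.* Both localizations depend only on the subsystem $\Psi=\Phi\cap\mathfrak p$, and both contain all fields in the directions annihilated by $\Psi$. So it suffices to prove $\overline D=L$ for root systems of rank at most two. For products of copies of $A_1$ this is immediate.

For $\Psi=A_2$ or $B_2$, let $h$ now denote the Coxeter number of $\Psi$. Use (12) to regard both modules as submodules of $\Omega_{\Psi^+}$. This module is free on generators of degrees $1-h$ and $-1$. Its degree $-1$ part has dimension $h$ and is spanned by the $d\gamma/\gamma$. Thus $L'$ consists of everything of degree at least $-1$, together with the line $\mathbb C\omega_\tau$ in type $B_2$.

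For $A_2$, Theorem A shows that $\overline D$ has three minimal generators, all of degree $mh-1$. Hence $\overline D=L$.

For $B_2$, [AF, Theorem 1.6] gives one minimal generator of degree $4m-2$ and two of degree $4m-1$. So $\dim\overline D_{4m-1}=4$, and it remains to show that the lowest generator lies in $D_\tau$.

Let $\alpha$ and $\beta$ be the long and short simple roots, so that $\tau=\{\alpha,\alpha+\beta,\alpha+2\beta\}$. Translate the Catalan arrangement $\mathcal A_{0,m-1}$ to have its centre at $\alpha=1$, $\beta=0$. Its intervals become $[2-m,m]$ for the roots of $\tau$, and $[1-m,m-1]$ for $\beta$. By [Y2], it has a basis element $\zeta$ of degree $4m-3$. Then $(\beta-mz)\zeta$ lies in $D$, and its reduction modulo $z$ is a nonzero element of $D_\tau$ of degree $4m-2$. ∎

**Lemma 7.** *We have $\operatorname{pd}L=2$, and $\operatorname{pd}L_{\mathfrak p}\le1$ for all primes $\mathfrak p$ of height at most three.*

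*Proof.* Let $K=\ker(\mathbb C^{\Phi^+}\to V^*)$ be the space of linear relations among the positive roots. Each triple gives a relation $\kappa_\tau=\varepsilon_u-2\varepsilon_w+\varepsilon_v\in K$.

Let $L_1=\sum S_0\,d\gamma/\gamma$. In any relation $\sum g_\gamma\,d\gamma/\gamma=0$, each $g_\gamma$ is divisible by $\gamma$. So $L_1$ has the resolution
$$0\to S_0\otimes K\to\bigoplus_\gamma S_0e_\gamma\to L_1\to0,\qquad \kappa\mapsto\sum\kappa_\gamma\gamma e_\gamma.$$
For a triple $\tau=\{u,w,v\}$,
$$u\omega_\tau=\frac{dv}v-\frac{dw}w,\qquad v\omega_\tau=\frac{dw}w-\frac{du}u.$$
Hence $L'/L_1$ is a quotient of $\bigoplus_\tau S_0/(u,v)$. In fact they are equal. Suppose $\sum g_\tau\omega_\tau\in L_1$. Then its residue along $u=0$ is a polynomial. Different triples containing $u$ contribute poles along different hyperplanes of $\{u=0\}$, so $g_\tau\in(u,v)$.

Combining the resolution of $L_1$ with the Koszul resolutions of the $S_0/(u,v)$ gives a resolution of $L'$:
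$$0\to\bigoplus_\tau S_0c_\tau\to(S_0\otimes K)\oplus\bigoplus_\tau(S_0a_\tau\oplus S_0b_\tau)\to\bigoplus_\gamma S_0e_\gamma\oplus\bigoplus_\tau S_0f_\tau.$$
Here $f_\tau$ maps to $\omega_\tau$, and
$$a_\tau\mapsto uf_\tau-e_v+e_w,\qquad b_\tau\mapsto vf_\tau-e_w+e_u,\qquad c_\tau\mapsto va_\tau-ub_\tau+\kappa_\tau.$$
Tensor the leftmost map with the residue field of $\mathfrak p$. We see that $\operatorname{pd}L_{\mathfrak p}\le1$ if and only if the vectors $\kappa_\tau$ with $\tau\subset\mathfrak p$ are linearly independent.

If $\mathfrak p$ has height at most three and contains a triple, then $\Phi\cap\mathfrak p$ has type $B_2$, $B_3$ or $C_3$. In $B_3$ each long root lies in only one $B_2$ subsystem, and in $C_3$ each short root does. So each triple in $\mathfrak p$ contains a root lying in no other triple in $\mathfrak p$. The corresponding $\kappa_\tau$ are therefore independent.

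In $F_4$ itself, use the standard orthonormal coordinates $x_1,\dots,x_4$. Consider the following 14 positive roots:
$$x_i\pm x_j\quad(i\in\{1,2\},\ j\in\{3,4\}),\qquad x_1,\qquad x_2,\qquad \tfrac12(x_1+x_2\pm x_3\pm x_4).$$
They are the eight vertices and six face centres of a cube. They span $V^*$, so their space of linear relations has dimension $10$. But the $12$ face diagonals are triples. The corresponding $\kappa_\tau$ are thus dependent, and $\operatorname{pd}L=2$. ∎

Suppose now that $\operatorname{pd}_SD\le1$. Then $\operatorname{pd}_{S_0}\overline D\le1$, so $(S_0\otimes V)/\overline D$ has projective dimension at most two. By the Auslander–Buchsbaum formula, it has no associated prime of height greater than two.

By Lemma 7, $L_{\mathfrak p}$ has depth at least two at every prime of height three or four. Hence $(S_0\otimes V)/L$ also has no associated prime of height greater than two.

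Both submodules are therefore determined by their localizations at primes of height at most two. Lemma 6 gives $\overline D=L$, which contradicts $\operatorname{pd}L=2$. This proves Theorem C. ∎
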